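# Principal component projection and regression from one matrix equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Sidford proved that principal component projection (PCP) and principal component regression (PCR) can be solved in time $\tilde O(\mathrm{nnz}(A)+\sqrt{\mathrm{nnz}(A)\,d\,\mathrm{sr}(A)}\,\kappa/\gamma)$. We give a short, elementary, self-contained proof of both results. Each answer is read off from a single equation $Y+(A^\top A-\lambda I)YS=uc^\top$, where $c$ is a list of powers of two and $S_{jk}=\operatorname{sgn}(k-j)c_jc_k$. Correctness comes from the determinants of two triangular matrices. The running time comes from expanding two squares.

## 1. The theorem

Let $A\in\mathbb R^{n\times d}$ have rows $a_i^\top$, and let $B=A^\top A$ have largest eigenvalue $\lambda_1$. As in Jin and Sidford [JS], we normalize so that $\lambda_1\in[1/2,1]$, and we count arithmetic operations. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm.

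Fix $\lambda\in(0,\lambda_1)$ and $\gamma,\varepsilon,\delta\in(0,1)$, and put
$$N=\mathrm{nnz}(A),\qquad F=\|A\|_F^2,\qquad \mathrm{sr}(A)=F/\lambda_1,\qquad \kappa=\lambda_1/\lambda,\qquad \Lambda=\log\frac{2\kappa}{\gamma\varepsilon\delta}.$$
Let $P_\pm$ be the orthogonal projection onto the span of the eigenvectors of $B$ with eigenvalue at least $(1\pm\gamma)\lambda$. No gap in the spectrum is assumed.

A vector $x$ is an *$\varepsilon$-PCP solution* for $v\in\mathbb R^d$ if
$$\|P_+(x-v)\|\le\varepsilon\|v\|,\qquad \|(I-P_-)x\|\le\varepsilon\|v\|,$$
$$\|(P_--P_+)(x-v)\|\le\|(P_--P_+)v\|+\varepsilon\|v\|.$$
It is an *$\varepsilon$-PCR solution* for $b\in\mathbb R^n$ if
$$\|(I-P_-)x\|\le\varepsilon\|b\|,\qquad \|Ax-b\|\le\min_y\|AP_+y-b\|+\varepsilon\|b\|.$$

**Theorem** ([JS, Theorems 1 and 2]). *An $\varepsilon$-PCP solution for a given $v$, and an $\varepsilon$-PCR solution for a given $b$, can each be computed with probability at least $1-\delta$ in time*
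$$O\Big(\Lambda^6\big(N+\sqrt{N\,d\,\mathrm{sr}(A)}\;\kappa/\gamma\big)\Big).$$

In [JS] the polylogarithmic factor is left unspecified, and $\gamma\le2/3$. We have not tried to optimize the exponent 6.

### Previous proofs

Frostig, Musco, Musco and Sidford [FMMS] reduced both problems to $\tilde O(\gamma^{-2})$ ridge regressions. Allen-Zhu and Li [AL] improved this to $\tilde O(\gamma^{-1})$. Jin and Sidford removed the power of $1/\gamma$ from the leading term $N$. I know of no other published proof of their theorem.

Two parts of their proof can be shortened with known tools.

- Zolotarev's approximation can be replaced by the trapezoidal rule for an integral representation of the sign function (see [TNW]).
- Their accelerated solver, which follows [BB], can be replaced by a variance-reduced extragradient method [CJST, AM]. A recent self-contained version is [PTJ, Lemma 24].

These substitutions give the simplest proof I can assemble from the literature, so the table compares with that route too.

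| Step | [JS] | [JS] with known shortcuts | This paper |
|---|---|---|---|
| Approximating the sign | Zolotarev's error bound and estimates of elliptic integrals | Quadrature error bound by contour integration or Poisson summation | Two triangular determinants |
| Linear systems | A chain of squared systems, with an error-propagation lemma | One shifted system per node | One real equation, with no poles or residues to compute |
| Solver analysis | SVRG inside an inexact proximal-point method | Lyapunov function of the iterate and a random snapshot | One scalar recursion, from two expanded squares |
| PCR | Iterative reduction [AL, Lemma 3.5] and a ridge solver, both cited | The same | The same equation, with a different read-out vector |

### What is new

The new step is the reduction of both problems to the single equation (4), together with its proof (Lemmas 1 and 2). Lemma 3 is a shorter analysis of a known type of iteration.

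The ingredients have the following sources.

- The rational function in Lemma 1 is of Newman's type [N].
- Making a skew-symmetric matrix triangular by a rank-one term is the idea of Livšic's triangular model [L].
- Encoding a rational approximation of the sign in one larger linear system is familiar from domain-wall fermions, for example [C].
- The use of identity-plus-skew systems for PCP, and the row sampling in Section 4, are from [JS].
- The update (9) is that of Alacaoglu and Malitsky [AM], run here in epochs of fixed length.

No result of these papers is used in the proof.

## 2. A small skew-symmetric matrix computes the sign

We use one fact repeatedly. If a linear map $K$ on a Euclidean space satisfies $\langle w,Kw\rangle=0$ for all $w$, then
$$\|(I+K)w\|^2=\|w\|^2+\|Kw\|^2,\quad\text{so }(I+K)^{-1}\text{ exists and has norm at most }1.\tag{1}$$

Set
$$g=\gamma\lambda,\qquad J=\lceil\log_4(1/g)\rceil,\qquad \ell=\Big\lceil\log_3\frac{22}{g\varepsilon^2}\Big\rceil,\qquad \zeta=9^{-\ell}.$$
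Let $c\in\mathbb R^m$ list each of the numbers $1,2,4,\dots,2^J$ exactly $2\ell$ times. Since $1/g\le 2\kappa/\gamma$, we have $m=2\ell(J+1)=O(\Lambda^2)$.

Put $s=\|c\|^2$. Summing the geometric series, and using $4^J\le4/g$ and $\ell\le 3^\ell$, we get
$$2\le s\le 11\ell/g,\qquad s\zeta\le\varepsilon^2/2,\qquad \zeta\le\varepsilon/4.\tag{2}$$

Define the $m\times m$ matrix $S$ and the function $r$ by
$$S_{jk}=\operatorname{sgn}(k-j)\,c_jc_k,\qquad r(h)=h\,c^\top(I+hS)^{-1}c.$$
The matrix $S$ is skew-symmetric, and $\|S\|\le\|S\|_F\le s$. By (1), $r(h)$ is defined for every real $h$.

**Lemma 1.** *The function $r$ is odd. It satisfies $0\le r\le1$ on $[0,\infty)$ and $r\ge1-2\zeta$ on $[g,1]$.*

*Proof.* Transposing gives $c^\top(I+hS)^{-1}c=c^\top(I-hS)^{-1}c$, so $r$ is odd.

The two matrices $I+hS\pm hcc^\top$ are triangular, with diagonal entries $1\pm hc_j^2$. The formula for the determinant of a rank-one update therefore gives
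$$\det(I+hS)\,\big(1\pm r(h)\big)=\prod_j(1\pm hc_j^2).$$
For $h\ge0$ we may divide one identity by the other:
$$\frac{1-r(h)}{1+r(h)}=\prod_{k=0}^J\Big(\frac{1-4^kh}{1+4^kh}\Big)^{2\ell}.$$
Each factor lies in $[0,1]$, so $r(h)\in[0,1]$.

If $g\le h\le1$, then $h\le1\le4^Jh$, so some $4^kh$ lies in $[1/2,2]$. The corresponding factor is at most $(1/3)^{2\ell}=\zeta$. Hence $1-r(h)\le2\zeta$. ∎

It follows that $f(t)=\tfrac12\big(1+r(t-\lambda)\big)$ is an approximate step function:
$$0\le f\le1\ \text{ on }\mathbb R,\qquad f\le\zeta\ \text{ on }[0,\lambda-g],\qquad f\ge1-\zeta\ \text{ on }[\lambda+g,1].\tag{3}$$

## 3. One equation solves both problems

Let $H=B-\lambda I$ and $z=\tfrac12(I-\lambda S)^{-1}c$. Then $\|H\|\le1$, and $\|z\|\le\|c\|/2$ by (1). For $u\in\mathbb R^d$, consider the equation
$$Y+HYS=uc^\top,\qquad Y\in\mathbb R^{d\times m}.\tag{4}$$

**Lemma 2.** *Equation (4) has a unique solution $Y$.*

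*(a) If $u=v$, then $x=\frac12(v+HYc)$ is an $(\varepsilon/2)$-PCP solution for $v$.*

*(b) If $u=A^\top b$, then $x=Yz$ is an $(\varepsilon/2)$-PCR solution for $b$.*

*Proof.* Let $B\nu=t\nu$ and $h=t-\lambda$. Multiplying (4) on the left by $\nu^\top$ gives $\nu^\top Y(I+hS)=(\nu^\top u)c^\top$, that is,
$$\nu^\top Y=(\nu^\top u)\,c^\top(I+hS)^{-1}.\tag{5}$$
As $\nu$ runs over an eigenbasis of $B$, these equations are equivalent to (4), and they determine $Y$.

(a) By (5), $HYc=r(H)v$, so $x=f(B)v$. By (3), the first two PCP conditions hold with $\zeta$ in place of $\varepsilon$. The third holds with no error term, because $|f-1|\le1$.

(b) By (5), $x=q(B)A^\top b$, where
$$q(t)=c^\top\big(I+(t-\lambda)S\big)^{-1}z.$$
By (1), $|q|\le s/2$. For any real $t$ and $h=t-\lambda$, we have $tI=h(I-\lambda S)+\lambda(I+hS)$. Multiply this on the left by $c^\top(I+hS)^{-1}$ and on the right by $z$ to get
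$$t\,q(t)=\tfrac12r(h)-\tfrac12r(-\lambda)=f(t)-f(0).\tag{6}$$

For the first PCR condition, write $(I-P_-)x=Gb$ with $G=(I-P_-)q(B)A^\top$. Then $GG^\top=(I-P_-)Bq(B)^2$. For $0\le t\le\lambda-g$, (6), (3) and (2) give
$$t\,q(t)^2=|q(t)|\,|f(t)-f(0)|\le s\zeta/2\le\varepsilon^2/4.$$
Hence $\|G\|\le\varepsilon/2$.

For the second condition, let $C=AA^\top$, and let $Q$ be the spectral projection of $C$ for the interval $[\lambda+g,\infty)$. The singular value decomposition of $A$ shows that $Aq(B)A^\top=Cq(C)$. It also shows that $Q$ projects onto the range of $AP_+$, so $\min_y\|AP_+y-b\|=\|(I-Q)b\|$. By (6),
$$b-Ax=(I-f(C))(I-Q)b+(I-f(C))Qb+f(0)b.$$
By (3), the three terms have norms at most $\|(I-Q)b\|$, $\zeta\|b\|$ and $\zeta\|b\|$. Finally, $2\zeta\le\varepsilon/2$. ∎

## 4. Solving the equation

Give $\mathbb R^{d\times m}$ the Frobenius inner product, and write $|X|=\|X\|_F$. Choose a row $i$ with probability $\|a_i\|^2/F$, and set
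$$\hat H=F\,\frac{a_ia_i^\top}{\|a_i\|^2}-\lambda I,\qquad MX=X+HXS,\qquad \hat MX=X+\hat HXS.$$
Equation (4) reads $MY=uc^\top$. Since $B\preceq I$ and $\lambda^2\le\lambda_1\le F$,
$$\mathbb E\hat H=H,\qquad \mathbb E\hat H^2=FB-2\lambda B+\lambda^2I\preceq2F\,I.$$

The product of a symmetric and a skew-symmetric matrix has trace zero, so $\langle X,HXS\rangle=\langle X,\hat HXS\rangle=0$. Put $L=2s\sqrt F\ge1$. By (1),
$$\mathbb E\hat M=M,\qquad \langle X,MX\rangle=|X|^2,\qquad \mathbb E|\hat MX|^2\le(1+2Fs^2)|X|^2\le L^2|X|^2,\tag{7}$$
and also
$$|Y|\le\|u\|\,\|c\|.\tag{8}$$

Fix a step size $0<\eta\le1/(3L)$ and let
$$p=2\eta+\eta^2L^2<1.$$

**One epoch, started at $W$.** Compute $R=uc^\top-MW$ and set $X=W$. Repeat the following $\lceil1/p\rceil$ times, with a fresh sample $\hat M$ each time, and then return $X$:
$$Z\leftarrow(1-p)X+pW+\eta R,\qquad X\leftarrow Z-\eta\hat M(Z-W).\tag{9}$$

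**Lemma 3.** *The output $X$ of an epoch satisfies $\mathbb E|X-Y|^2\le\big(1-\frac{\eta}{2p}\big)|W-Y|^2$.*

*Proof.* Subtracting $Y$ from $W$, $X$ and $Z$, we may assume that $Y=0$ and $R=-MW$.

Consider one step, from a given $X$ to the next iterate $X'$. The first assignment in (9) says that $(1-p)(X-Z)+p(W-Z)=\eta MW$. Expanding around $Z$ and dropping the term $(1-p)|X-Z|^2$, we obtain
$$(1-p)|X|^2+p|W|^2\ \ge\ |Z|^2+2\eta\langle Z,MW\rangle+p|W-Z|^2.$$
Expanding the second assignment and using (7), we obtain
$$\mathbb E|X'|^2\ \le\ |Z|^2+2\eta\langle Z,MW\rangle-2\eta|Z|^2+\eta^2L^2|W-Z|^2.$$
When we combine these, the inner products cancel. Since $p-\eta^2L^2=2\eta$ and $|Z|^2+|W-Z|^2\ge|W|^2/2$,
$$\begin{aligned}\mathbb E|X'|^2&\le(1-p)|X|^2+p|W|^2-2\eta\big(|Z|^2+|W-Z|^2\big)\\&\le(1-p)|X|^2+(p-\eta)|W|^2.\end{aligned}$$
Iterating $T=\lceil1/p\rceil$ times from $X=W$ gives
$$\mathbb E|X|^2\le\Big(1-\frac\eta p\big(1-(1-p)^T\big)\Big)|W|^2.$$
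The lemma follows because $(1-p)^T\le1/2$. ∎

## 5. Proof of the theorem

Delete any zero rows and columns of $A$, and output $0$ in the deleted coordinates. A solution of the reduced problem is then a solution of the original one, so we may assume $n,d\le N$.

**Algorithm.** Take $u=v$ for PCP and $u=A^\top b$ for PCR. Set
$$\eta=\frac{\sqrt{d/N}}{3L},\qquad E=\Big\lceil\frac{2p}{\eta}\ln\frac{s^2}{\delta\varepsilon^2}\Big\rceil .$$
Starting from $0$, run $E$ successive epochs to obtain $\tilde Y$. Output $\frac12(v+H\tilde Yc)$ for PCP and $\tilde Yz$ for PCR.

**Correctness.** Lemma 3 gives $\mathbb E|\tilde Y-Y|^2\le\delta(\varepsilon/s)^2|Y|^2$. By Markov's inequality and (8), with probability at least $1-\delta$,
$$|\tilde Y-Y|\le\frac\varepsilon s\,|Y|\le\frac{\varepsilon\|u\|}{\|c\|}.$$
In that event the output differs from the vector $x$ of Lemma 2 by at most $\frac12\|c\|\,|\tilde Y-Y|\le\frac\varepsilon2\|u\|$.

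Since $\|A\|\le1$, the left side of every PCP and PCR condition is 1-Lipschitz in $x$, and $\|A^\top b\|\le\|b\|$. By Lemma 2, the output is therefore an $\varepsilon$-solution.

**Running time.** After $O(N)$ preprocessing, a row can be sampled in constant time by the alias method [V]. Computing $S$ and $z$ takes $O(m^3)=O(\Lambda^6)$ operations. Forming $u$ and the output takes $O(mN)$.

With ordinary matrix multiplication, computing $R$ costs $O(m^2N)$ and one step (9) costs $O(m^2d)$. An epoch thus costs $O(m^2(N+d/p))$. There are $O(\Lambda p/\eta)$ epochs, and $p/\eta=2+\eta L^2$. Their total cost is
$$O\Big(m^2\Lambda\big(N+\eta L^2N+d/\eta\big)\Big)=O\Big(\Lambda^5\big(N+L\sqrt{Nd}\big)\Big).$$
Finally, (2), $F\le\mathrm{sr}(A)$ and $1/g\le2\kappa/\gamma$ give
$$L=2s\sqrt F=O\big(\Lambda\sqrt{\mathrm{sr}(A)}\,\kappa/\gamma\big).$$
This proves the stated bound. ∎

**Remark.** The squared-system solver [JS, Theorem 3] is not needed above, but it is the case $m=2$ of Section 4. For $\alpha\in[0,\lambda_1]$ and $\mu>0$, take
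$$H=B-\alpha I,\qquad S=\frac1\mu\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad c=\frac1\mu\begin{pmatrix}1\\0\end{pmatrix}.$$
Then (5) gives $Yc=(H^2+\mu^2I)^{-1}u$, and the three properties in (7) hold with $L^2=1+2F/\mu^2$. The same count gives time $\tilde O\big(N+\sqrt{Nd\,\mathrm{sr}(A)}\,\lambda_1/\mu\big)$.

## References

- [AL] Z. Allen-Zhu and Y. Li. Faster principal component regression and stable matrix Chebyshev approximation. ICML 2017. arXiv:1608.04773.
- [AM] A. Alacaoglu and Y. Malitsky. Stochastic variance reduction for variational inequality methods. COLT 2022. arXiv:2102.08352.
- [BB] P. Balamurugan and F. Bach. Stochastic variance reduction methods for saddle-point problems. NIPS 2016. arXiv:1605.06398.
- [C] T.-W. Chiu. Optimal lattice domain-wall fermions. arXiv:hep-lat/0209153, 2002.
- [CJST] Y. Carmon, Y. Jin, A. Sidford and K. Tian. Variance reduction for matrix games. NeurIPS 2019. arXiv:1907.02056.
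- [FMMS] R. Frostig, C. Musco, C. Musco and A. Sidford. Principal component projection without principal component analysis. ICML 2016. arXiv:1602.06872.
- [JS] Y. Jin and A. Sidford. Principal component projection and regression in nearly linear time through asymmetric SVRG. NeurIPS 2019. arXiv:1910.06517.
- [L] M. S. Livšic. On the spectral decomposition of linear non-selfadjoint operators. Mat. Sbornik 34(76), 1954.
- [N] D. J. Newman. Rational approximation to $|x|$. Michigan Math. J. 11 (1964), 11–14.
- [PTJ] Y. Peng, Z. Tang and W. Jia. On the complexity of finite-sum nonconvex-strongly-concave minimax optimization with exact proximal oracles. arXiv:2611.04806, 2026.
- [TNW] L. N. Trefethen, Y. Nakatsukasa and J. A. C. Weideman. Exponential node clustering at singularities for rational approximation, quadrature, and PDEs. arXiv:2007.11828, 2020.
- [V] M. D. Vose. A linear algorithm for generating random numbers with a given distribution. IEEE Trans. Software Eng. 17 (1991), 972–975.
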